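# Separation of variables for $sl_n$ Hitchin systems with marked points

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We separate the variables in the quantum $sl_n$ Hitchin system on a curve of any genus, with regular or irregular singularities of arbitrary weights. The resulting isomorphism of $\mathcal D$-modules holds on the whole symmetric power of the curve, including the diagonals and the marked points.*

## Introduction.

There are two ways to attach a $\mathcal D$-module on a moduli space of bundles to a differential operator on a curve $X$. Drinfeld [8] and Laumon [22] apply Radon or Fourier transforms to symmetric powers of its local system. Beilinson and Drinfeld [3] write down the eigenvalue equations of the quantum Hitchin Hamiltonians. Frenkel [14] observed that, for $sl_2$ on a marked sphere, the passage from one to the other is Sklyanin's separation of variables [23]. Enriquez, Feigin and Rubtsov [9] extended this to elliptic curves. They obtained a morphism of $\mathcal D$-modules which is invertible away from the diagonals.

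In higher genus, the classical separation of variables was developed in [20], [7] and [6]. Its quantization is conjectured in [10], announced for $sl_2$ in [7], and expected in all ranks in [6]. For $sl_2$ there is a path integral derivation in any genus [21] and a unitary version in genus zero [1].

We prove the $\mathcal D$-module statement for all $n$, all genera and all degrees. The divisor $S$ of marked points may have multiplicities, and neither the weights nor the eigenvalues need be generic. No locus is removed from $X^{(d)}$. We also write down the separated equations on the diagonals and at $S$.

For empty $S$ the result is known in substance. It can be deduced from the Hecke property [3], the geometric Casselman–Shalika formula [17] and the results of [2]. See also [13], and [12] for tame ramification. That route uses Hecke modifications away from $S$, and we know of no earlier description of the transform, in this generality, at divisors meeting $S$.

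Our proof is direct and borrows three ideas. The filtration is the Kazhdan filtration, used as in [18]. The dimension estimate adapts Ginzburg's argument [19]. The separated equation is a form of the oper equation for Hecke operators [11], and we derive it from the column determinant in the manner of Chervov and Talalaev [5].

## 1. Hitchin systems and opers.

Let $X$ be a smooth connected projective complex curve of genus $g$, with canonical bundle $K$. Let $S$ be an effective divisor and put $\Omega=K(S)$. We assume that $\deg\Omega>0$. We write $t$ for a local coordinate, $\partial=d/dt$, and $\sigma$ for a local equation of $S$.

Let $G=PGL_n$, $n\ge2$. Its Lie algebra $\mathfrak g$ is spanned by the $E_{ij}$, with $\sum E_{ii}=0$. We represent $G$-bundles by vector bundles $M$, and write $\mathfrak g_M$ for the adjoint bundle. A parabolic structure is a reduction of $M$, over the scheme $S$, to the lower triangular subgroup. Let $\mathfrak p_M\subset\mathfrak g_M$ be the subsheaf preserving it, and let $\mathrm{Bun}$ be the stack of parabolic bundles.

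A cotangent vector to $\mathrm{Bun}$ is a traceless map $\varphi:M\to M\otimes\Omega$ which is strictly lower triangular on $S$. It pairs with an infinitesimal modification $a\in\mathfrak g((t))$ by $\operatorname{Res}\operatorname{tr}(\varphi a)$. We have $\det(y-\varphi)=y^n+\sum_{k\ge2}c_ky^{n-k}$, with $c_k\in H^0(K\Omega^{k-1})$. By Riemann–Roch,
$$h:=\sum_{k=2}^n\dim H^0(K\Omega^{k-1})=(n^2-1)(g-1)+\tbinom n2\deg S=\dim\mathrm{Bun}.$$

Fix polar parts $\lambda_1,\dots,\lambda_n\in H^0(K(S)/K)$ with sum zero, and put $\mathcal K=\det R\Gamma(X,\mathfrak g_M)$. Let $\mathcal D$ be the twisted differential operators acting on sections $\Phi$ of $\mathcal K^{1/2}$ of weight $\lambda$. This means that $\Phi$ depends on a frame of $M|_S$ compatible with the parabolic structure, that it is killed by the strictly lower triangular matrices, and that $E_{ii}\otimes a$ acts on it by $\operatorname{Res}_S(a\lambda_i)$. In computations, $\Phi$ stands for the generator $1$ of $\mathcal D$.

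Let $w\notin S$ and $s=t-w$. Once a frame of $M$ on the formal disc at $w$ is chosen, $\mathfrak g((s))$ acts on $\Phi$ by right derivatives, at the critical level. Put $E_{ij}[r]=E_{ij}s^r$ and $\mathbb V=U(s^{-1}\mathfrak g[s^{-1}])$. Adjoin $\tau$, with $[\tau,E_{ij}[r]]=-rE_{ij}[r-1]$. Define $L_k\in\mathbb V$ by the column determinant
$$\operatorname{cdet}(\tau+E[-1])=\sum_{k=0}^n(-1)^kL_k\,\tau^{n-k}.\tag1$$
We use the following known facts. They come from Theorem 3.1 and the Miura formula of [4], the Feigin–Frenkel theorem [15], and the localization construction of [3], [16].

- The $L_k$ are $\mathfrak g[[s]]$-invariant in the critical vacuum module. They define commuting operators $L_k(w)$ on $\mathrm{Bun}$, of order $k$ and symbol $c_k(w)$. The same holds if a level structure is added away from $w$, and the $L_k(w)$ commute with changes of that structure.
- The expression $\mathbf P=\sum_k\partial_w^{\,n-k}\circ L_k(w)$ transforms as an operator $K^{(1-n)/2}\to K^{(1+n)/2}$.
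- The Laurent expansion of $L_k(w)\Phi$ at a point of $S$ is the normally ordered field of $L_k$ at that point, applied to $\Phi$.

Let $\mathcal D_S\subset\mathcal D_X$ be generated by $\mathcal O_X$ and $\sigma\partial$. An *oper* is an operator $P=\sum\partial^{n-k}\circ P_k:K^{(1-n)/2}\to K^{(1+n)/2}$ on $X-S$, with $P_0=1$ and $P_1=0$, such that near $S$
$$P-(\partial-\lambda_n)\cdots(\partial-\lambda_1)\in\sigma^{1-n}\mathcal D_S.\tag2$$
Equivalently, the coefficient of $\partial^{n-k}$ in this difference lies in $\sigma^{1-k}\mathcal O_X$. If two opers have the same $P_j$ for $j<k$, their $P_k$ differ by a section of $K\Omega^{k-1}$.

**Lemma 1.** *The operator $\mathbf P$ satisfies (2).*

**Proof.** At a point of $S$, split each current as $E(t)_++E(t)_-$, with $E(t)_-=\sum_{r\ge0}E[r]t^{-r-1}$. In a normally ordered monomial the regular factors stand on the left, and the polar factors stand on the right in reverse order. On $U(\mathfrak g[[t]])\Phi$, the series $\partial^{r-1}E(t)_-$ has a pole no worse than $\sigma^{-r}$. So the terms of $L_k(t)\Phi$ containing a regular factor have poles no worse than $\sigma^{1-k}$.

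The other terms are obtained from (1) by the antihomomorphism $E[-1]\mapsto E(t)_-$, $\tau\mapsto-\partial$. They contribute to $(-1)^n\mathbf P\Phi$ the sum
$$\sum_{\varpi\in S_n}\operatorname{sgn}(\varpi)\,m_{\varpi(n)n}\cdots m_{\varpi(1)1}\Phi,\qquad m_{ij}=E_{ij}(t)_--\delta_{ij}\partial .$$
We have $E_{ij}(t)_-\Phi=0$ for $i>j$, and $E_{ii}(t)_-\Phi=\lambda_i\Phi$. So only the identity permutation contributes, and it gives $(\lambda_n-\partial)\cdots(\lambda_1-\partial)\Phi$. ∎

The Hitchin $\mathcal D$-module of an oper $P$ is
$$\mathcal M_P=\mathcal D\Big/\sum_{k,w}\mathcal D\,\big(L_k(w)-P_k(w)\big).$$

We also attach to $P$ a module on all of $X$. Near $S$, choose a multivalued function $\nu_0$ with $d\log\nu_0=\lambda_n$, and put $\nu=\nu_0\sigma^{n-1}$. Let $\mathcal N$ be the twist which equals $K^{(1-n)/2}$ on $X-S$ and is generated by $\nu\,dt^{(1-n)/2}$ near $S$.

By (2), $P\in(\partial-\lambda_n)\sigma^{1-n}\mathcal D_S+\sigma^{1-n}\mathcal D_S$. Conjugation by $\nu_0$ or $\sigma$ preserves $\mathcal D_S$. Hence
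$$\hat P=\sigma^{n-1}\nu^{-1}P\nu\in\partial\mathcal D_S+\mathcal D_S$$
is regular, with leading term $\sigma^{n-1}\partial^n$. Thus $P$ extends to a regular operator $\hat P:\mathcal N\to\mathcal N\otimes K\Omega^{n-1}$. Let $\mathcal E_P$ be the $\mathcal N$-twisted module given locally by $\mathcal D_X/\mathcal D_X\hat P$.

Let $\pi:X^d\to X^{(d)}$ be the quotient map. For a line bundle or twist $A$ on $X$, let $A^{(d)}$ be the descent of $A^{\boxtimes d}$. We define $\mathcal E_P^{(d)}$ as the $S_d$-coinvariants of the direct image $\pi_+\mathcal E_P^{\boxtimes d}$, where $S_d$ fixes the generator $1^{\boxtimes d}$.

This module has explicit equations. If $\Psi(w_1,\dots,w_d)$ is symmetric, then $\hat P(w_1)\Psi$ is symmetric in $w_2,\dots,w_d$. Functions with the latter symmetry form a vector bundle of rank $d$ on $X^{(d)}$. In a local basis $b_1,\dots,b_d$, write
$$\hat P(w_1)\Psi=\sum_j b_j\,R_j\Psi .$$
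This defines regular differential operators $R_1,\dots,R_d$ of order at most $n$ on $X^{(d)}$. On the affine line, the $R_j\Psi$ are the coefficients of the polynomial of degree $<d$ which takes the value $\hat P(w_i)\Psi$ at each $w_i$.

A point of $T^*X^{(d)}$ is a pair $(D,p)$ with $p\in H^0(K|_D)$. The symbols of the $R_j$ are the equations of the scheme
$$Z=\{(D,p):\ p^n=0\ \text{in}\ H^0(K\Omega^{n-1}|_D)\},$$
as one checks on reduced divisors.

**Lemma 2.** *Locally, $\mathcal E_P^{(d)}=\mathcal D_{X^{(d)}}/\sum_j\mathcal D_{X^{(d)}}R_j$. Moreover $\dim Z\le d$, and the part of $Z$ where $D$ contains a given point of $X-S$ has dimension $<d$.*

**Proof.** The map $\pi$ is finite and flat, so $\pi_+$ is left adjoint to $\pi^*$. For any module $\mathcal G$ we get
$$\operatorname{Hom}(\mathcal E_P^{(d)},\mathcal G)=\operatorname{Hom}(\mathcal E_P^{\boxtimes d},\pi^*\mathcal G)^{S_d}.$$
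The right side consists of the $\Psi\in(\pi^*\mathcal G)^{S_d}=\mathcal G$ killed by $\hat P(w_1)$, that is, by all the $R_j$. This proves the first claim.

Divisors with exactly $k$ distinct points outside $S$ form a family of dimension $k$, or $k-1$ if one of these points is prescribed. On $Z$, the section $p$ vanishes at these $k$ points. So it varies in dimension at most $d-k$. ∎

## 2. Separation of variables for the $sl_n$ Hitchin systems.

Fix $d\ge0$. Let $\mathcal Y$ be the stack classifying a divisor $D\in X^{(d)}$, a bundle $M$ with a flag $M_1\subset\dots\subset M_n=M$, isomorphisms
$$M_i/M_{i-1}\simeq\Omega^{1-i}\quad(i<n),\qquad M/M_{n-1}\simeq\Omega^{1-n}(D),$$
and a splitting of the flag over $S$. The splitting defines a parabolic structure opposite to the flag. We obtain a diagram
$$\begin{matrix}&&\mathcal Y&\xrightarrow{\ \psi\ }&\mathbb A^1\\ &{}^{f}\swarrow&&\searrow^{q}&\\ \mathrm{Bun}&&&&X^{(d)}\end{matrix}\tag3$$
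The function $\psi$ is defined as follows. The extensions $M_{i+1}/M_{i-1}$ are split over $S$. So they have classes in $H^1(K)=\mathbb C$ for $i\le n-2$, and in $H^1(K(-D))$, which maps to $H^1(K)$, for $i=n-1$. We let $\psi$ be the sum of these numbers. Its sign is chosen so that $d\psi$ is the pairing with the subdiagonal matrix $(1,\dots,1,1_D)$, where $1_D$ is the canonical section of $\mathcal O(D)$.

Let $\mathfrak n_M\subset\mathfrak g_M$ consist of the endomorphisms sending each $M_i$ into $M_{i-1}$. The relative canonical bundle of $q$ is $\det R\Gamma(\mathfrak n_M(-S))$. It depends only on the graded pieces of $M$, so it has the form $q^*\kappa$. In the same way, $f^*\mathcal K$ comes from $X^{(d)}$.

Let us compute these twists. For a line bundle $A$ on $X$, put $[A]=\det H^0(A|_D)=[\mathcal O]\otimes A^{(d)}$. Up to constant lines, $\det R\Gamma(A(-D))=[A]^{-1}$, and residue duality gives $\det R\Gamma(A^{-1}(D))=[KA]^{-1}$. The graded pieces of $\mathfrak g_M$ which depend on $D$ are $\Omega^j(-D)$ and $\Omega^{-j}(D)$, for $1\le j<n$. Hence
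$$\mathcal K\otimes\kappa^{-2}=\bigotimes_{j=1}^{n-1}[\Omega^j]^{-1}[K\Omega^j]^{-1}[K\Omega^{j-1}]^{2}=\big(K^{1-n}(-2(n-1)S)\big)^{(d)}.\tag4$$
When $D=\sum w_i$ avoids $S$, the frame $1_D$ of $\mathcal O(D)|_S$ differs from a regular frame by an equation $\omega$ of $D$. This multiplies $\Phi$ by $\exp\operatorname{Res}_S(\lambda_n\log\omega)$. Up to a unit, that factor is $\prod\nu_0(w_i)$, taken over the $w_i$ near $S$. So the twist of $\Phi$, tensored with $\kappa^{-1}$, is $\mathcal N^{(d)}$.

Let $r$ be the relative dimension of $q$. For a $\mathcal D$-module $\mathcal M$ on $\mathrm{Bun}$, we define $\mathcal N^{(d)}$-twisted modules by relative de Rham cohomology:
$$W^i(\mathcal M)=\kappa^{-1}\otimes\mathcal H^{\,i+r}_{dR}\big(\mathcal Y/X^{(d)},\ e^{-\psi}\otimes Lf^*\mathcal M\big).$$
This is the Whittaker transform which underlies the constructions of [8] and [22]. For $n=2$ it is the transform of [9] (see Section 3).

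**Theorem.** *For every oper $P$ and every $d\ge0$, we have $W^i(\mathcal M_P)=0$ for $i\ne0$, and*
$$W^0(\mathcal M_P)\simeq\mathcal E_P^{(d)}$$
*on the whole of $X^{(d)}$. Thus the transform of the Hitchin system is the holonomic system $R_1\Psi=\dots=R_d\Psi=0$.*

**Proof.** We first pass from stacks to varieties. We then show that the transform has a filtration with graded ring $\mathcal O(Z)$, and that its generator satisfies the equations $R_j$.

**Step 1: a finite-dimensional model.** Fix a point $\infty\in X-S$ and put $U=(X-\infty)^{(d)}$, an affine variety. Let $Q=m\infty$ with $m$ large, and trivialize $\Omega$ on $Q$. Put $G_Q=G(\mathcal O_Q)$. Let $N_Q$ be its upper unitriangular subgroup, and $\ell=\dim N_Q$.

Choose an open substack of finite type in $\mathrm{Bun}$ containing the image of $f$. Let $B$ classify its points together with a frame on $Q$. For large $m$, this is a smooth quasi-projective variety of dimension $h+\dim G_Q$.

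Let $Y$ classify points of $q^{-1}(U)$ together with a splitting of the flag over $Q$. We keep the names $f:Y\to B$ and $q:Y\to U$. For large $m$, the graded pieces of $\mathfrak g_M(-Q)$ have negative degree. Then $Y\to U$ is a tower of affine space bundles. The map
$$T_{Y/U}=H^1(\mathfrak n_M(-S-Q))\longrightarrow f^*T_B=H^1(\mathfrak p_M(-Q))\tag5$$
is injective, with cokernel $H^1((\mathfrak g_M/\mathfrak n_M)(-Q))$. Here we use $\mathfrak p_M/\mathfrak n_M(-S)=\mathfrak g_M/\mathfrak n_M$.

For a complex $\mathcal F$ of twisted $\mathcal D_B$-modules, let $\mathrm{DR}(\mathcal F)$ be the global relative de Rham complex of $e^{-\psi}\otimes Lf^*\mathcal F$ on $Y$. We tensor it by $\kappa^{-1}$ and place top forms in cohomological degree $0$. Since $Y\to q^{-1}(U)$ is a torsor under a unipotent group,
$$\Gamma(U,W^i(\mathcal M))=H^{i-\ell}\,\mathrm{DR}(\mathcal M|_B).$$

For each $k\ge2$, choose points $w_{kj}\notin S\cup\{\infty\}$ such that evaluation at them is an isomorphism on $H^0(K\Omega^{k-1})$. The $h$ operators $L_k(w_{kj})-P_k(w_{kj})$ generate the ideal defining $\mathcal M_P$. Indeed, by Lemma 1 and induction on $k$, the difference $L_k-P_k$ is, modulo these operators, a section of $K\Omega^{k-1}$ vanishing at all the $w_{kj}$.

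Together with $\mathfrak g_Q=\operatorname{Lie}G_Q$, these operators give a Lie algebra homomorphism $\mathfrak a=\mathfrak g_Q\oplus\mathbb C^h\to\mathcal D_B$. The Chevalley complex
$$\mathcal M^\bullet=\mathcal D_B\otimes\Lambda^\bullet\mathfrak a$$
lies in cohomological degrees $\le0$, and its $\mathcal H^0$ is $\mathcal M_P|_B$. We have $\dim\mathfrak a=\dim B$. The symbols of the generators of $\mathfrak a$ cut out the subscheme $\mathrm{Nil}\subset T^*B$ of Higgs fields with no pole on $Q$ and characteristic polynomial $y^n$.

**Step 2: the classical variables.** Let $\tilde Z\subset Y\times_BT^*B$ be defined by $\varphi|_{T_{Y/U}}=d\psi$. By (5), it is smooth over $U$, and has dimension $d+\dim B$. The condition says that $\varphi$ sends $M_i$ into $M_{i+1}\otimes\Omega(Q)$, with subdiagonal $(1,\dots,1,1_D)$. Let $p\in H^0(K|_D)$ be the restriction to $D$ of the last diagonal entry of $\varphi$. Let $Z'\subset\tilde Z$ be the preimage of $\mathrm{Nil}$.

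**Lemma 3.** *(a) The map $(D,p)$ makes $Z'$ an $N_Q$-torsor over $Z|_U$.*

*(b) At each point of the image of $Z'$, the scheme $\mathrm{Nil}$ has dimension at most $\dim B$.*

*Proof.* (a) Forget the splitting over $Q$. Work on a small affine open subset, with ring $A$, of the product of $X$ and a test scheme. Trivialize $\Omega$, and let $\omega$ be an equation of $D$. Both $\sigma$ and $\omega$ are non-zero-divisors.

Call a basis $(e_i)$ of $M$ adapted if it respects the flag, the given isomorphisms and the splitting over $S$. Two adapted bases differ by a unitriangular matrix congruent to $1$ modulo $\sigma$. In an adapted basis, $\varphi$ has subdiagonal $(1,\dots,1,\omega)$, zeros below it, and all other entries in $\sigma A$. So $\varphi_{nn}$ is well defined in $\sigma A/\sigma\omega A=K|_D$. Fix a lift $p\in\sigma A$.

We may take $e_{i+1}=\varphi e_i$ for $i\le n-2$. Then
$$\omega e_n=a(\varphi)e_1,\qquad(\varphi-p)e_n=b(\varphi)e_1,$$
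where $a$ is monic of degree $n-1$ and $b\in\sigma A[y]$ has degree at most $n-1$. The remaining freedom is to replace $e_n$ by $e_n-v(\varphi)e_1$, with $v\in\sigma A[y]$ of degree at most $n-2$. This replaces $b$ by $b-(y-p)v$. So exactly one choice makes $b$ constant.

The characteristic polynomial is then $(y-p)a(y)-\omega b$. It equals $y^n$ exactly when $\omega b=-p^n$ and $a=\sum_j p^jy^{n-1-j}$. Thus $p^n\in\sigma\omega A$, and there is a unique adapted basis in which
$$\varphi e_i=e_{i+1}\ \ (i\le n-2),\qquad\varphi e_{n-1}=\omega e_n-\sum_{j=1}^{n-1}p^je_{n-j},\qquad\varphi e_n=pe_n-\frac{p^n}{\omega}e_1.\tag6$$
Conversely, (6) defines such a Higgs field whenever $p\in\sigma A$ and $p^n\in\sigma\omega A$. So a local object with given $p$ exists, and is unique up to unique isomorphism. These objects glue. Restoring the splitting over $Q$ gives (a).

(b) Let $\mathrm{Nil}^\circ$ be the open subset where $\varphi^{n-1}\ne0$ and the first $n-2$ subdiagonal entries of $\varphi$, relative to the parabolic flag, are nonzero at each point of $S$. It contains the image of $Z'$. For $\varphi\in\mathrm{Nil}^\circ$, let $F$ be the full flag of subbundles $\ker\varphi^i$.

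Near a point of $S$, take a generic local section $e_1$. The vectors $e_1,\dots,\varphi^{n-2}e_1$ span a flag opposite to the parabolic one. So $\varphi$ has the form (6) for some $p$ and some $\omega\ne0$. Multiplying $\varphi$ and $e_n$ by units changes neither $F$ nor the parabolic flag. We may therefore assume that $\omega$ is a power of $t$, and that $p$ is a power of $t$ or zero. It follows that the relative position of the two flags over the scheme $S$ takes only countably many values.

Fix this relative position and the degrees of the subbundles in $F$. The pairs formed by a point of $B$ and such a flag are parametrized by a smooth variety. Its tangent vectors map to classes in $H^1(\mathfrak p_M)$ represented by endomorphisms $\xi$ preserving $F$. For these, $\operatorname{tr}(\varphi\xi)=0$. Hence $\mathrm{Nil}^\circ$ is a countable union of constructible sets on which the Liouville form vanishes. Each has dimension at most $\dim B$. ∎

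**Step 3: the Kazhdan filtration.** The cocharacter $\rho^\vee$ gives compatible actions of $\mathbb C^\times$ on $B$ and $Y$. We normalize weights so that $\psi$ has weight $1$. Then $\mathcal O(Y)$ is non-negatively graded. Say that the matrix entries $(i,i+j)$ have *height* $j$. Tangent vectors of height $j$ have weight $-j$.

Define the *Kazhdan degree* as order plus weight. In the de Rham complex we identify forms with relative polyvector fields, and give vector fields order $1$.

**Lemma 4.** *Let $\mathcal V$ be a $\mathbb C^\times$-equivariant vector bundle on $B$. The complex $C=\mathrm{DR}(\mathcal D_B\otimes\mathcal V)$ has only one cohomology group, $\Delta(\mathcal V)=H^0(C)$. Its Kazhdan filtration is exhaustive and bounded below, and $\operatorname{gr}\Delta(\mathcal V)=\Gamma(\tilde Z,\mathcal V)$.*

*Proof.* The differential is $d-d\psi$. Here $d$ preserves order and weight, while $d\psi$ lowers the order by one and raises the weight by one. So the elements of Kazhdan degree $\le k$ form a subcomplex $C_{\le k}$. The quotient $C_{\le k}/C_{\le k-1}$ is the degree $k$ part of the Koszul resolution of $\Gamma(\tilde Z,\mathcal V)$. By induction on $k$, it suffices to show that $C_{\le k}$ is acyclic for $k\ll0$.

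Filter $C_{\le k}$ by order. This filtration is bounded below, and $d\psi$ disappears in the graded complex. What remains is the part of Kazhdan degree $\le k$ in the Koszul resolution of
$$\operatorname{Sym}\big(H^1((\mathfrak g_M/\mathfrak n_M)(-Q))\big)\otimes f^*\mathcal V.$$
The generators of this symmetric algebra have heights $j\le0$, hence Kazhdan degrees $1-j\ge1$. So the Kazhdan degrees of its sections are bounded below. ∎

Put $\Delta=\Delta(\mathcal O)$. The order filtration also shows that $\Delta$ is the space of sections of a sheaf on $Y$ filtered by vector bundles. So the vanishing of an element of $\Delta$ can be checked étale locally on a dense open subset of $Y$.

We claim that $\mathrm{DR}(\mathcal M^\bullet)\to\mathrm{DR}(\mathcal M_P|_B)$ is a quasi-isomorphism. For the order filtration, $\operatorname{gr}\mathcal M^\bullet$ is the Koszul complex of the $\dim B$ equations of $\mathrm{Nil}$. By Lemma 3(b), it has no cohomology in negative degrees near the image of $\tilde Z$. So for $i<0$, the characteristic variety of $\mathcal F=\mathcal H^i(\mathcal M^\bullet)$ misses that image.

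Choose a $\mathbb C^\times$-equivariant good filtration on $\mathcal F$, and an equivariant filtered left resolution by modules $\mathcal D_B\otimes\mathcal V_j$. By Lemma 4, $\mathrm{DR}(\mathcal F)$ is computed by the complex $\Delta(\mathcal V_\bullet)$. Its graded complex is the pullback to $\tilde Z$ of a locally free resolution of $\operatorname{gr}\mathcal F$, so it is exact. Each term has a filtration bounded below. Hence $\mathrm{DR}(\mathcal F)$ is acyclic, which proves the claim.

**Step 4: the graded module of the transform.** The algebra $\mathfrak a$ acts on $\Delta$ on the right. By Step 3,
$$\Gamma(U,W^i(\mathcal M_P))=H_{\ell-i}(\mathfrak a,\Delta).$$
Filter the Chevalley complex $\Delta\otimes\Lambda^\bullet\mathfrak a$ by assigning the following degrees:

- degree $k$ to $L_k(w_{kj})-P_k(w_{kj})$;
- degree $1-j$ to elements of $\mathfrak g_Q$ of height $j\le0$;
- degree $-j$ to elements of $\mathfrak n_Q=\operatorname{Lie}N_Q$ of height $j>0$.

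The bracket respects this filtration. Elements of the first two kinds act on $\operatorname{gr}\Delta=\mathcal O(\tilde Z)$ through their symbols. The group $N_Q$ acts on $Y$ and preserves $\psi$. By Cartan's formula, right multiplication by $\mathfrak n_Q$ on $\Delta$ is, up to sign, the derivative of this action. So it has the degree assigned above, and it induces the natural action on $\mathcal O(\tilde Z)$.

The graded complex is therefore the Chevalley complex of $\mathfrak n_Q$ with coefficients in the Koszul complex $\mathcal O(\tilde Z)\otimes\Lambda^\bullet(\mathfrak a/\mathfrak n_Q)$. The latter involves $\dim B-\ell$ equations on a smooth variety of dimension $d+\dim B$. Their zero scheme $Z'$ has dimension at most $d+\ell$, by Lemmas 2 and 3(a). So the Koszul complex resolves $\mathcal O(Z')$.

Since $Z|_U$ is affine, the torsor $Z'$ is trivial. The complex $\mathcal O(N_Q)\otimes\Lambda^\bullet\mathfrak n_Q$ is the de Rham complex of an affine space. So the graded complex has homology only in degree $\ell$, where it equals $\mathcal O(Z|_U)$. The filtration is exhaustive and bounded below, and we conclude that
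$$W^i(\mathcal M_P)|_U=0\quad(i\ne0),\qquad\operatorname{gr}\Gamma(U,W^0(\mathcal M_P))=\mathcal O(Z|_U).\tag7$$
Let $\delta\in\Delta$ be the class of $e^{-\psi}\Phi$ times the relative volume form. It is $N_Q$-invariant. The function $1$ in (7) is the symbol of the class $\Psi$ of the cycle $\delta\otimes\det\mathfrak n_Q$.

A vector field $\xi$ on $U$ acts on $\Delta$ through any $\mathbb C^\times$-invariant lift $\tilde\xi$ to $Y$. It raises the Kazhdan degree by at most one. On $\mathcal O(\tilde Z)$ it induces multiplication by
$$\langle\varphi,df(\tilde\xi)\rangle-\tilde\xi\psi.\tag8$$
This function does not depend on the lift.

**Step 5: the separated equation.** Assume $d\ge1$. Work étale locally where $D=D'+w$, with $w\notin D'\cup S$. Let $M'$ be the kernel of $M\to(M/M_{n-1})|_w$. It defines a point $y'$ of the analogue of $Y$ in degree $d-1$.

Choose a frame $e'$ of $M'$ near $w$, compatible with the flag and depending only on $y'$. With $s=t-w$, the bundle $M$ has the frame $e=e'\gamma$, where
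$$\gamma=u(x)\,s^{-E_{nn}},\qquad u(x)=1+\sum_{i<n}x_iE_{in},$$
for a unique $x\in\mathbb C^{n-1}$. So $(y',w,x)$ are coordinates on $Y$. The function $\psi$ depends only on $y'$, and
$$\gamma^{-1}\partial_w\gamma=E_{nn}[-1],\qquad\gamma^{-1}\partial_{x_i}\gamma=E_{in}[-1].\tag9$$
For $\xi=\partial_w$, the function (8) is therefore $\varphi_{nn}(w)=p(w)$. By density, (8) equals $\langle\xi,p\rangle$ on all of $\tilde Z$. Thus $\operatorname{gr}\mathcal D_U$ acts in (7) through the embedding $Z\subset T^*X^{(d)}$.

Identify $\mathcal K_M$ with $\mathcal K_{M'}$ by means of the generator
$$\epsilon=\bigwedge_{i<n}s^{-1}E_{ni}\otimes\Big(\bigwedge_{i<n}E_{in}\Big)^{-1}$$
of the relative determinant, written in the frame $e'u(x)$. For $v\in\mathbb V$, let $F_v\in f^*\mathcal D_B$ be the value of $v\Phi$ at the frame $e$. Then
$$\partial_wF_v=F_{[\tau,v]+E_{nn}[-1]v},\qquad\partial_{x_i}F_v=F_{E_{in}[-1]v}.\tag{10}$$
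Indeed, (9) gives these formulas up to scalar multiples of $F_v$, which come from the central extension. The scalars are computed from relative determinants of lattices in $\mathfrak g((s))$, so they are universal constants. The first has nonzero weight under rescaling of $s$, and the others have nonzero weight under the diagonal torus. Hence they all vanish.

Under (4), $\epsilon\otimes(dx_1\cdots dx_{n-1})^{-2}$ corresponds to $dt^{1-n}$. So, in the trivialization $dt^{(1-n)/2}$ of $\mathcal N$ at $w$, the element $\delta$ is the class of $e^{-\psi}F_1\,dx\wedge\eta$. Here $\eta$ is a relative volume form depending only on $y'$.

Define a linear map $I$ on $\mathbb V[\tau]$ by $I(v\tau^j)=(-\partial_w)^jF_v$. By (10), for all $c\in\mathbb V[\tau]$ and $i<n$,
$$I\big((\tau+E_{nn}[-1])c\big)=0,\qquad I\big(E_{in}[-1]c\big)=\partial_{x_i}I(c).$$
The entries $m_{ij}$ of $\tau+E[-1]$ satisfy Manin's relations $[m_{ij},m_{kl}]=[m_{kj},m_{il}]$. So the column determinant is alternating in the columns [4]. Moving the last column to the front and expanding, we get
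$$\operatorname{cdet}(\tau+E[-1])=(\tau+E_{nn}[-1])C_n+\sum_{i<n}E_{in}[-1]\,C_i$$
for some $C_i\in\mathbb V[\tau]$. Applying $I$ and using (1) gives
$$(-1)^n\sum_k\partial_w^{\,n-k}F_{L_k}=\sum_{i<n}\partial_{x_i}I(C_i).$$
After multiplication by $e^{-\psi}dx\wedge\eta$, the right side is exact. Therefore
$$\sum_k\partial_w^{\,n-k}\big(\delta\cdot L_k(w)\big)=0\tag{11}$$
in $\Delta$, wherever $D$ is reduced and disjoint from $S$.

**Step 6: end of the proof.** Lemma 1 is local at $S$, so it also holds on $B$. The construction of the $R_j$, applied to $\mathbf P$, thus gives regular operators $\mathbf R_j$ on $U$. Their coefficients lie in the span of $1$ and the $L_k(w)$. By (11), $\mathbf R_j\delta$ vanishes on a dense open subset. By the observation following Lemma 4, it vanishes everywhere.

Right multiplication by $L_k(w)$ is an endomorphism of $\mathcal M^\bullet$, and it induces the scalar $P_k(w)$ on $\mathcal H^0$. By the quasi-isomorphism of Step 3, it acts by this scalar on $W^0(\mathcal M_P)|_U$. Hence $R_j\Psi=0$ for all $j$. By Lemma 2, we obtain a morphism
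$$\mathcal E_P^{(d)}|_U\longrightarrow W^0(\mathcal M_P)|_U,\qquad1\mapsto\Psi .$$
It is filtered, and it gives maps
$$\mathcal O(T^*U)\twoheadrightarrow\operatorname{gr}\mathcal E_P^{(d)}|_U\longrightarrow\mathcal O(Z|_U)$$
whose composite is restriction of functions. The first map kills the symbols of the $R_j$, which generate the ideal of $Z$. So the second map is bijective, and the morphism is an isomorphism over $U$.

As $\infty$ varies, the sets $U$ cover $X^{(d)}$. This proves the vanishing for $i\ne0$. It also shows that $W^0(\mathcal M_P)$ and $\mathcal E_P^{(d)}$ are holonomic, with characteristic varieties contained in $Z$.

Now fix one point $\infty$. By Lemma 2, the part of $Z$ over $X^{(d)}-U$ has dimension $<d$. By Bernstein's inequality, neither module has a nonzero subquotient supported on $X^{(d)}-U$. So both are the minimal extensions of their restrictions to $U$, and the isomorphism extends to $X^{(d)}$. ∎

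## 3. Separation of variables for the $sl_2$ systems.

Let $n=2$ and $d>2g-2$. Let $\mathcal Pic$ be the stack of line bundles $\Lambda$ of degree $d$. Let $\mathcal B$ classify parabolic bundles with a line subbundle $M_1$, transversal to the parabolic lines, such that $\Lambda=\Omega\otimes M_1^{-1}\otimes M/M_1$ has degree $d$.

Then $\mathcal B$ is the vector bundle over $\mathcal Pic$ with fibre $H^1(K\Lambda^{-1})$. Its dual $\mathcal B^\vee$ has fibre $H^0(\Lambda)$. The complement of the zero section of $\mathcal B^\vee$ is $X^{(d)}$, and we write $j$ for its inclusion.

We have $\mathcal Y=\mathcal B\times_{\mathcal Pic}X^{(d)}$, and $\psi$ is the duality pairing. So $W(\mathcal M)$ is the restriction to $X^{(d)}$ of the Fourier transform of the pullback of $\mathcal M$ to $\mathcal B$. We include the factor $\kappa^{-1}$ in the Fourier transform.

Take $S=z_1+\dots+z_N$ reduced. For $g=0$ and $d=N-2$, or for $g=1$ and $d=N$, this is the transform computed in [9]. The passage from $PGL_2$ to $SL_2$ is an étale base change, and $-2L_2(w)$ is the generating function of the Gaudin or Gaudin–Calogero Hamiltonians. So the Theorem extends the isomorphisms of [9] across the diagonals, and determines them at the marked points.

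In rank two the transform can also be inverted.

**Corollary.** *Let $n=2$, $d>2g-2$, and let $g$ and $S$ be arbitrary with $\deg\Omega>0$. There is a morphism from the derived pullback of $\mathcal M_P$ to $\mathcal B$, to the inverse Fourier transform of $Rj_*\mathcal E_P^{(d)}$. Its cone is pulled back from $\mathcal Pic$. It is an isomorphism if $\operatorname{Res}_S\lambda_1\notin\mathbb Z$.*

**Proof.** Let $\mathcal F$ be the Fourier transform of the pullback. By the Theorem, $j^*\mathcal F=\mathcal E_P^{(d)}$. The cone of $\mathcal F\to Rj_*j^*\mathcal F$ is supported on the zero section, so its inverse transform comes from $\mathcal Pic$.

The group $\mathbb C^\times=\operatorname{Aut}\Lambda$ acts on $\mathcal K$ with the even weight $\pm2\deg(M_1^{-1}\otimes M/M_1)$. So it acts on the twist with weight $\pm\operatorname{Res}_S\lambda_1$ modulo $\mathbb Z$. If this weight is not an integer, every twisted module on $\mathcal Pic$ is zero. ∎

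## Remark.

For $n\ge3$ the Theorem computes the transform of $\mathcal M_P$, but we do not prove that $\mathcal M_P$ can be recovered from it. Nor do we prove the isomorphism of skew fields conjectured in [10]. Groups of other types and noncritical levels are not treated. At a noncritical level, one expects from [21] that the equations $R_j$ are replaced by the equations of degenerate fields for the $W$-algebra of $sl_n$.
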